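\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand\kD{\mathcal{D}}
\newcommand\kE{\mathcal{E}}
\newcommand\kF{\mathcal{F}}
\newcommand\kH{\mathcal{H}}
\newcommand\kK{\mathcal{K}}
\newcommand\kO{\mathcal{O}}
\newcommand\one{\mathbf{1}}
\newcommand\si{\sigma}
\newcommand\ep{\varepsilon}
\newcommand\wt{\widetilde}
\newcommand\wh{\widehat}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\err}{err}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{expl}[theo]{Example}
\numberwithin{equation}{section}

\title[Random walks with Cauchy jumps at fresh points]{An invariance principle
for random walks with Cauchy jumps at fresh points}
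\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a walk $\{S_n\}$ on $\Z$ proposed by Benjamini. When it leaves a
point for the first time, its step has a law $P_2$ in the domain of normal
attraction, without centering, of a symmetric Cauchy law. All other steps have a
centered law $P_1$ with finite variance. Raimond and Schapira proved that
$S_n/n\to0$ in probability for one particular pair $(P_1,P_2)$. We show that in
general the right normalization is $\sqrt n$, and that the position and the range
satisfy a joint functional limit theorem. The limit is not Gaussian, and it
depends on $P_2$ only through the constant in its tail. We also prove a strong law
of large numbers, in the form of an exact integral test. The main tool is a
self-duality of the walk, which comes from the abelian property.
\end{abstract}
\maketitle

\section{Introduction}

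Walks which behave differently at their first visit to a site than at later
visits are among the simplest self-interacting processes. The best known example
is the excited random walk of Benjamini and Wilson \cite{BW}. For nearest neighbor
steps on $\Z$ the scaling limits of such walks are well understood, and a typical
limit is Brownian motion perturbed at its extrema (see \cite{Da}, \cite{DK}, the
survey \cite{KZ}, and \cite{KMMP} for recent results on other self-interacting
walks). In all these models the visited set is an interval. Long steps leave holes
in the visited set, and the works which allow them, such as \cite{DP} and
\cite{CHN}, are mostly concerned with transience and speed.

We study here a process with long steps which was proposed by Benjamini and
investigated by Raimond and Schapira \cite{RS}. Let $P_1$ and $P_2$ be two laws on
$\Z$, and let $S_0=0$. Given the past, the step $S_{n+1}-S_n$ has law $P_2$ if
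$S_n$ is \emph{fresh}, that is if $S_n\notin\{S_0,\dots,S_{n-1}\}$, and law $P_1$
otherwise. The \emph{range} $R_n$ is the cardinality of $\{S_0,\dots,S_{n-1}\}$. We
assume throughout that
\begin{equation}\label{H1}
P_1 \text{ has mean $0$ and variance $\si^2\in(0,\infty)$, and its support
generates }\Z,
\end{equation}
and that for some $c>0$, as $r\to\infty$,
\begin{equation}\label{H2}
r\sum_{z>r}P_2(z)\to c,\qquad r\sum_{z<-r}P_2(z)\to c,\qquad
\sum_{|z|\le r}zP_2(z)\to0 .
\end{equation}
By the classical theory of domains of attraction (\cite{F}, Chapter XVII),
\eqref{H2} is equivalent to the expansion $\wh P_2(\xi)=1-\pi c|\xi|+o(\xi)$ of the
characteristic function at $0$. It implies $\sum_{|z|\le r}z^2P_2(z)\le Cr$. These
assumptions cover the whole of Benjamini's setting, in which $P_1(\pm1)=1/2$ and
$P_2$ is any symmetric law in the domain of normal attraction of a Cauchy law.

It will be necessary to start the walk in an environment which has already been
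partly visited. Let $\kH$ be the set of subsets of $\Z$ with finite complement.
Under $\pp_{x,H}$, let $(S_n,H_n)$ be the following Markov chain on $\Z\times\kH$,
started from $(x,H)$: the step $S_{n+1}-S_n$ has law $P_2$ if $S_n\in H_n$ and law
$P_1$ otherwise, and $H_{n+1}=H_n\setminus\{S_n\}$. Thus $H_n$ is the set of fresh
points. We write $(\kF_n)$ for the natural filtration and set
$R_n=|H_0\setminus H_n|$. Benjamini's process corresponds to $\pp=\pp_{0,\Z}$.

We use two constructions of this chain. In the first one, taken from \cite{RS},
\begin{equation}\label{supply}
S_n=S_0+Y^{(1)}_{n-R_n}+Y^{(2)}_{R_n},
\end{equation}
where $Y^{(1)}$ and $Y^{(2)}$ are independent random walks started from $0$, with
step laws $P_1$ and $P_2$. In the second one the steps are attached to the sites.
Each site carries a stack of independent steps, which are used at the successive
departures from it. The top step has law $P_2$ if the site is in $H_0$, and all
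other steps have law $P_1$.

Benjamini asked whether his process is recurrent and whether $S_n/n\to0$ in
probability. Raimond and Schapira answered both questions positively when
$P_1(\pm1)=1/2$ and $P_2$ is the discrete Cauchy law, that is the law of the first
return position of planar simple random walk to the horizontal axis. Their weak law
(\cite{RS}, Theorem 3.1) states that $\max_{i\le n}|S_i|/n\to0$ in probability. It
rests on a coupling with the planar walk, and they point out that this coupling
does not seem to survive small changes of $P_2$. We are not aware of a later
improvement of the weak law in the literature. The present paper deals with this
second question.

Our main result (Theorem \ref{main}) is that under \eqref{H1} and \eqref{H2}
$$
\frac1{\si\sqrt n}\big(S_{\lfloor nt\rfloor},R_{\lfloor nt\rfloor}\big)_{t\ge0}
\quad\text{converges in law to a process }(X_t,A_t)_{t\ge0},
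$$
whose law depends only on $c$. Informally, $X$ is a Brownian motion which makes
Cauchy jumps when it reaches new points.

In Section 2 we show by a counting argument that $R_n$ and $S_n$ are at most of
order $\sqrt n$. This gives tightness. The real difficulty is the uniqueness of the
limit. Both terms in \eqref{supply} are of the same order at every scale, so one has
to show that the small jumps, and the small holes which they create, have no
macroscopic effect. For this we prove in Section 3 that expectations of suitable
functionals of the walk have bounded second derivatives in the starting point,
uniformly in the set of fresh points. In Section 4 we deduce the limit theorem by
Lindeberg's replacement method. In the last section we obtain the strong law of
large numbers, with an integral test for the almost sure growth of $|S_n|$.

Several ingredients are borrowed. The abelian property of stacks is due to Diaconis
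and Fulton \cite{DF}. The commutation relation which we derive from it is the one
defining Manin matrices \cite{CFR}. Determinants of hitting probabilities appear in
Fomin's work \cite{Fo} on Markov chains. Our relation \eqref{kron} is an analogue of
Kronecker's linear relations between the minors of a symmetric matrix, and we invert
it with a theorem of Gottlieb \cite{G}. For related planar walks, bounds on the range
were obtained in \cite{AHR} and \cite{Q}. The bounds in \cite{Q}, like ours, use a
packing argument and are uniform in the environment.

\section{Upper bounds on the range}

In this section the constants depend only on $P_1$ and $P_2$, unless a subscript
indicates otherwise.

\begin{lem}\label{range}
There is a constant $C$ such that for all $(x,H)$, $n\ge1$ and $r>0$,
$$
\pp_{x,H}\{R_n\ge r\sqrt n\}\le Ce^{-r/C}
\quad\text{and}\quad
\pp_{x,H}\Big\{\max_{i\le n}|S_i-x|\ge r\sqrt n\Big\}\le \frac Cr .
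$$
\end{lem}

\begin{proof}
We first claim that for some $\delta>0$ and all large integers $\ell$,
\begin{equation}\label{ball}
\pp\Big\{\max_{k\le5\ell}|Y^{(2)}_k|\le\ell\Big\}\ge\delta .
\end{equation}
Indeed, the probability that the first $5\ell$ steps of $Y^{(2)}$ are all at most
$\eta\ell$ in absolute value tends to $e^{-10c/\eta}$. Given this event they are
i.i.d., with mean $o(1)$ and variance at most $C\eta\ell$. Kolmogorov's inequality
then gives \eqref{ball}, provided $\eta$ is fixed small enough.

Take $n$ large and $\ell=\lceil2\si\sqrt n\rceil$. With probability at least $3/4$
we have $\max_{m\le n}|Y^{(1)}_m|\le\ell$. Suppose that this holds together with the
event in \eqref{ball}. If $R_n\ge5\ell$, then by \eqref{supply} the first $5\ell$
fresh points visited all lie in $[x-2\ell,x+2\ell]$. This is impossible, because
these points are distinct. Hence $\pp_{x,H}\{R_n\ge5\ell\}\le1-3\delta/4$ for all
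$(x,H)$. By the strong Markov property at the times when $R$ reaches the multiples of
$5\ell$,
$$
\pp_{x,H}\{R_n\ge5\ell j\}\le(1-3\delta/4)^j\qquad\text{for all }j\ge1.
$$
This is the first bound for large $n$. For the other values of $n$ it follows from
$R_n\le n$.

For the second bound we may assume $r\ge1$. Set $L=r\sqrt n$. The probability that
some step from a fresh point before time $n$ exceeds $L$ in absolute value is at
most $C\E_{x,H}[R_n]/L\le C/r$. The sum of the other steps from fresh points is a
martingale, whose variance at time $n$ is at most $CL\,\E_{x,H}[R_n]\le CL^2/r$, plus
a drift bounded by $CR_n$. By the inequalities of Doob and Markov, each of these two
terms, and also $Y^{(1)}$, reaches $L/3$ in absolute value by time $n$ with
probability at most $C/r$.
\end{proof}

\begin{lem}\label{near}
For each $r\ge1$ there is a constant $C_r$ such that for all $(x,H)$ and $n\ge1$,
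$$
\sum_{i<n}\pp_{x,H}\{\dist(S_i,H_i)\le r\}\le C_r\sqrt n .
$$
\end{lem}

\begin{proof}
The walk $Y^{(1)}$ is irreducible by \eqref{H1}. So there are $m$ and $\delta>0$ such
that it hits any given point of $[-r,r]$ before time $m$ with probability at least
$\delta$. Now $S$ moves like $Y^{(1)}$ until it meets a fresh point. Therefore
$\E_{x,H}[R_{i+m}-R_i\mid\kF_i]\ge\delta$ on the event $\{\dist(S_i,H_i)\le r\}$, and
the sum in the statement is at most $m\E_{x,H}[R_{n+m}]/\delta$. We conclude with
Lemma \ref{range}.
\end{proof}

\section{Duality method}

In this section we introduce an auxiliary walk without small jumps. We show that its
expectations are regular in the starting point, with bounds which do not depend on
the level of truncation.

\subsection{The truncated walk}

Fix $\lambda>0$, an integer $d\ge0$, a number $\ep_0\in(0,1]$, and a function
$w\in C_c^\infty(\R^2)$ such that $w(y,z)=0$ when $|y-z|\le\ep_0$. Let
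$\ep\in(0,\ep_0]$ and let $N\ge(2+2c)/\ep$ be real. From now on constants may depend
on $P_1,P_2,\lambda,d,w$ and on test functions, but \emph{never on $N$, on $\ep$ or on
the initial state}.

Let $p(\pm1)=1/2$. Let $\mu$ be the law which gives mass $c/z^2$ to each $z$ with
$|z|>\ep N$, and splits its remaining mass equally between $1$ and $-1$. The
\emph{truncated walk} is the chain $(S_n,H_n)$ with $(P_1,P_2)$ replaced by
$(p,\mu)$. Its law is denoted by $\wt\pp_{x,H}$.

We identify laws with convolution kernels, and write $\nabla F(x)=F(x+1)-F(x)$ and
$\Delta F(x)=F(x+1)+F(x-1)-2F(x)$. We have
$\sum_z\mu(z)\min(z^2/N^2,1)\le C/N$, and in $\ell^1(\Z)$,
$$
\|F(\cdot+z)+F(\cdot-z)-2F\|_1\le\min\big(z^2\|\Delta F\|_1,\,4\|F\|_1\big).
$$
Since $p$ and $\mu$ are symmetric, it follows that
\begin{equation}\label{l1}
\|(p-\mu)F\|_1\le CN^{-1}\big(\|F\|_1+N^2\|\Delta F\|_1\big).
\end{equation}
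Set $\theta=(1+\lambda N^{-2})^{-1}$ and
$$
g=(1-\theta)\sum_{n\ge0}\theta^np^n,\qquad
D=\frac{I-\theta p}{1-\theta}=I-\frac{N^2}{2\lambda}\Delta .
$$
Then $g$ is a symmetric Markov kernel which commutes with $p$ and $\mu$, and
$Dg=gD=I$. Also $g(x,y)\le C/N$, since $p^n(x,y)\le C/\sqrt{n+1}$. We denote by
$\wt\tau$ a time independent of the walk, equal to $n\ge0$ with probability
$(1-\theta)\theta^n$.

We shall observe the visited set through the jumps which start from it. Let
$\kK=\R[s]/(s^{d+1})$ be the commutative algebra of polynomials in $s$ truncated at
degree $d$. The sum of the absolute values of the coefficients is a
submultiplicative norm $|\cdot|$ on $\kK$. For the original walk as well as for the
truncated one, set
$$
W_i=1_{\{S_i\in H_i\}}\,w(S_i/N,S_{i+1}/N),\qquad Z_n=\prod_{i<n}(1+sW_i)\in\kK .
$$
Then
\begin{equation}\label{Zstar}
|Z_n|\le Z^*:=\prod_{i\ge0}(1+|W_i|),\qquad
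\E_{x,H}[(Z^*)^2]+\wt\E_{x,H}[(Z^*)^2]\le C .
\end{equation}
To see this, attach to the sites $y$ independent first steps $\xi_y$, of law $P_2$ or
$\mu$. Then $Z^*\le\prod_y\big(1+|w(y/N,(y+\xi_y)/N)|\big)$. The factors are
independent, all but $CN$ of them are equal to $1$, and each has second moment at
most $1+C/N$.

We shall also need the kernels
$$
Q(y,z)=\theta\mu(z-y)\,w(y/N,z/N)\qquad\text{and}\qquad\gamma=DQ .
$$
Since $\ep\le\ep_0$, we have $Q(y,z)=\theta N^{-2}q(y/N,z/N)$, where
$q(y,z)=cw(y,z)/(y-z)^2$ is smooth with compact support. Hence $\gamma$ is
$O(N^{-2})$ and is supported by $O(N^2)$ pairs of points. So
\begin{equation}\label{gamma}
Q=g\gamma\qquad\text{and}\qquad\sum_{v,z}|\gamma(v,z)|\le C .
\end{equation}

\subsection{Hitting operators}

For $a,y\in\Z$, define an operator $h(a,y)$ on bounded functions
$\Psi:\kH\to\kK$ by
$$
h(a,y)\Psi(H)=\wt\E_{a,H}\Big[\sum_{n\ge0}\theta^nZ_n\,
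1_{\{S_n=y,\ y\in H_n\}}\,\Psi(H_n)\Big].
$$
It describes a walker which goes from $a$ to $y$ and stops there, leaving $y$ fresh.
In a product $h(a,y)h(a',y')$ the walker from $a$ moves first, and the walker from
$a'$ moves in the environment left by the first one. For $a,b\in\Z$ set
$$
O(a,b)=\sum_yh(a,y)\,g(y,b).
$$
At most one $n$ contributes to $h(a,y)$. So by \eqref{Zstar}, for the operator norm
associated with the supremum norm,
\begin{equation}\label{bounds}
\|h(a,y)\|\le C,\qquad\|O(a,b)\|\le C,\qquad\text{and}\qquad D_bO(a,b)=h(a,b),
\end{equation}
where $D_b$ means that $D$ acts on the variable $b$. Thus $O(a,b)$ is regular in $b$,
and our aim is to transfer this regularity to $a$. All series below converge
absolutely, because $\sum_n\theta^n\wt\E_{a,H}|Z_n|\le C/(1-\theta)$.

We write $\one$ for the constant function $1$ on $\kH$. For bounded $F:\Z\to\R$, set
$$
VF(a,H)=\wt\E_{a,H}\big[Z_{\wt\tau}F(S_{\wt\tau})\big].
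$$

\begin{lem}\label{dynkin}
Let $\kappa=\theta(p-\mu)g-s\,g\gamma g$. For all bounded $F$,
\begin{equation}\label{dyn}
gF(a)=VF(a,H)+\sum_y\kappa F(y)\,h(a,y)\one(H).
\end{equation}
Moreover $\wt\pp_{a,H}\{S_{\wt\tau}=b\}\le C/N$ for all $a$, $b$ and $H$.
\end{lem}

\begin{proof}
Let $G=gF$. We have the telescopic sum
$$
G(a)=\sum_{n\ge0}\theta^n\,\wt\E_{a,H}\big[Z_nG(S_n)-\theta Z_{n+1}G(S_{n+1})\big].
$$
Given $\kF_n$, the bracket has mean $Z_n(G-\theta pG)(S_n)=(1-\theta)Z_nF(S_n)$ if
$S_n\notin H_n$. If $S_n\in H_n$, one has to add
$Z_n(\theta p-\theta\mu-sQ)G(S_n)=Z_n\,\kappa F(S_n)$. This proves \eqref{dyn}.

Now take $d=0$ and $F=1_{\{b\}}$. Then $0\le h(a,y)\one\le1$, and \eqref{dyn} gives
$\wt\pp_{a,H}\{S_{\wt\tau}=b\}\le g(a,b)+\|(p-\mu)G\|_1$. Here $\|G\|_1=1$ and
$N^2\|\Delta G\|_1=2\lambda\|G-F\|_1\le4\lambda$, so we conclude with \eqref{l1}.
\end{proof}

The operators $h(a,y)$ do not commute, but they satisfy the following relation.

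\begin{lem}\label{manin}
For all $y,y'\in\Z$, the operator $h(a,y)h(a',y')+h(a,y')h(a',y)$ is symmetric in
$(a,a')$. The same holds with $O$ in place of $h$.
\end{lem}

\begin{proof}
The second statement follows from the first by linearity. Fix $\Psi$ and $H$. We may
assume that $y,y'\in H$, since otherwise all the terms vanish at $H$.

Put at each site a stack of independent random instructions. An instruction is ``die''
with probability $1-\theta$, and otherwise it is a step. This step has law $\mu$ for
the first random instruction at a site of $H$, and law $p$ in all other cases. Then
add an instruction ``stop'' on top of the stack at $y$, and another one on top of the
stack at $y'$ (so there are two on the same stack if $y=y'$). Place one particle at
$a$ and one at $a'$. Run them one after the other. A particle removes and obeys the top
instruction at its current site, until it dies or stops. Almost surely this takes
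finitely many steps.

The set of instructions used does not depend on which particle runs first. This is the
abelian property \cite{DF}, and we recall its proof. Let $m(v)$ be the number of
instructions used at $v$ in one of the two orders. It equals the number of arrivals at
$v$, initial particles included. In the other order, consider the first time at which
some site $v$ is about to use its instruction number $m(v)+1$. This requires $m(v)+1$
arrivals at $v$. But all instructions used so far are also used in the first order, so
there have been at most $m(v)$ arrivals. Hence there is no such time, and we conclude
by exchanging the two orders.

The following three objects are functions of the set of instructions used: the event
that both particles stop; the set $H'$ of sites of $H$ whose first random instruction
has not been used; and the product $Z$ of the factors $1+sw(v/N,z/N)$ over the sites
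$v\in H$ whose first random instruction has been used and is a step, $z$ being its
endpoint. So the expectation of $1_{\{\text{both stop}\}}Z\,\Psi(H')$ is symmetric in
$(a,a')$.

Let us compute it when the particle from $a$ runs first. Assume $y\ne y'$. If the first
particle stops at $y$, it has not met $y'$, and it leaves $y$ fresh. The second one
then uses new independent instructions, and it stops if it reaches $y'$ alive. This
case contributes $h(a,y)h(a',y')\Psi(H)$, since the paths from $a$ which meet $y'$
before $y$ contribute zero to this product as well. The case where the first particle
stops at $y'$ contributes $h(a,y')h(a',y)\Psi(H)$. If $y=y'$, the expectation is
$h(a,y)h(a',y)\Psi(H)$. The lemma follows.
\end{proof}

We can now prove the duality.

\begin{lem}\label{dual}
The function
\begin{equation}\label{sym}
O(a,b)\one+s\sum_{v,z}\gamma(v,z)\,O(a,z)O(b,v)\one
\end{equation}
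is symmetric in $(a,b)$.
\end{lem}

\begin{proof}
Let $\Psi_y(H)=V1_{\{y\}}(y,H)$. If $y\in H$, the strong Markov property at the first
visit to $y$ gives $V1_{\{y\}}(b,H)=h(b,y)\Psi_y(H)$. So by \eqref{dyn}, on the set
$\{H:y\in H\}$,
$$
g(b,y)\one=h(b,y)\Psi_y+\sum_{y'}\kappa(y',y)\,h(b,y')\one .
$$
The operator $h(a,y)$ evaluates its argument only on this set. We apply it to both
sides and sum over $y$. With $\kappa_0=\theta(p-\mu)g$, we find that \eqref{sym} equals
$$
\sum_yh(a,y)h(b,y)\Psi_y+\sum_{y,y'}\kappa_0(y',y)\,h(a,y)h(b,y')\one .
$$
The kernel $\kappa_0$ is symmetric, being a product of commuting symmetric kernels.
Hence both sums are symmetric in $(a,b)$, by Lemma \ref{manin}.
\end{proof}

\subsection{Regularity in the starting point}

When $d=0$, Lemma \ref{dual} says that $O(a,b)\one=O(b,a)\one$, so that
$D_aO(a,b)\one=h(b,a)\one$ is bounded. When $d\ge1$, the correction in \eqref{sym}
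involves a second walker, whose treatment calls for a third one, and so on. This
hierarchy closes on determinants.

\begin{lem}\label{minors}
We have $|D_aO(a,b)\one(H)|\le C$ for all $a$, $b$ and $H$.
\end{lem}

\begin{proof}
For $n\ge1$ set
$$
M_n(a_1,\dots,a_n;b_1,\dots,b_n)=\sum_{\pi\in\mathfrak S_n}\sgn(\pi)\,
O(a_{\pi(1)},b_1)\cdots O(a_{\pi(n)},b_n)\one .
$$
This is antisymmetric in the \emph{row variables} $a_i$. By Lemma \ref{manin}, the
operator $O(a,b)O(a',b')-O(a',b)O(a,b')$ is antisymmetric in $(b,b')$. Hence $M_n$
changes sign when $b_i$ and $b_{i+1}$ are exchanged, and it is also antisymmetric in
the \emph{column variables} $b_i$.

For $\pi\in\mathfrak S_{n+1}$, apply the operator
$\sgn(\pi)O(a_{\pi(1)},b_1)\cdots O(a_{\pi(n-1)},b_{n-1})$ to \eqref{sym}, taken at
$(a,b)=(a_{\pi(n)},a_{\pi(n+1)})$. By Lemma \ref{dual} the sum over $\pi$ vanishes.
With a hat denoting an omitted variable, this reads
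\begin{multline}\label{kron}
\sum_{i=1}^{n+1}(-1)^{n+1-i}
M_n(a_1,\dots,\wh{a_i},\dots,a_{n+1};b_1,\dots,b_{n-1},a_i)\\
=-s\sum_{v,z}\gamma(v,z)\,M_{n+1}(a_1,\dots,a_{n+1};b_1,\dots,b_{n-1},z,v).
\end{multline}

We use these relations to move a given variable from the rows to the columns. Fix
$x_0,\dots,x_{2n-1}\in\Z$. For a permutation $\pi$ of $\{0,\dots,2n-1\}$, the quantity
$$
\sgn(\pi)\,M_n(x_{\pi(0)},\dots,x_{\pi(n-1)};x_{\pi(n)},\dots,x_{\pi(2n-1)})
$$
depends only on the set $J=\{\pi(0),\dots,\pi(n-1)\}$. Call it $m(J)$. Let
$K\subset\{1,\dots,2n-1\}$ have $n$ elements, and let $K'$ be its complement in
$\{1,\dots,2n-1\}$. Write \eqref{kron} with $(a_i)=(x_0,x_K)$ and $(b_i)=x_{K'}$. Moving
$a_i$ to the end of the list $(a_1,\dots,a_{n+1},b_1,\dots,b_{n-1})$ is a permutation of
sign $(-1)^{n+1-i}(-1)^{n-1}$. So all the terms on the left have the same sign when
expressed through $m$, and we obtain
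\begin{equation}\label{incl}
\sum_{J\subset K,\ |J|=n-1}m(J\cup\{0\})
=-m(K)\pm s\sum_{v,z}\gamma(v,z)\,M_{n+1}(x_0,x_K;x_{K'},z,v).
\end{equation}
The matrix $T(K,J)=1_{\{J\subset K\}}$, indexed by the subsets of $\{1,\dots,2n-1\}$ with
$n$ and $n-1$ elements, is square and invertible \cite{G}. Indeed, if $T'$ is the
inclusion matrix between the subsets with $n-1$ and $n-2$ elements (empty if $n=1$), a
direct count gives $T^{\top}T=I+T'T'^{\top}$, which is positive definite. Therefore
$m(\{0,\dots,n-1\})=M_n(x_0,\dots,x_{n-1};x_n,\dots,x_{2n-1})$ is a linear combination of
the right hand sides of \eqref{incl}, with coefficients depending only on $n$.

Now apply $D_{x_0}$. In $m(K)$ the variable $x_0$ is a column variable. So $D_{x_0}$
replaces one factor $O(\cdot,x_0)$ by $h(\cdot,x_0)$ in each product, and
$|D_{x_0}m(K)|\le C_n$ by \eqref{bounds}. Let $\beta(n,j)$ be the supremum, over all the
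variables and all $H$, of the absolute value of the coefficient of $s^j$ in $D_{a_1}M_n$,
and set $\beta(n,-1)=0$. Using \eqref{gamma} we get
$$
\beta(n,j)\le C_n\big(1+\beta(n+1,j-1)\big)\qquad\text{for }n\ge1,\ 0\le j\le d .
$$
By induction on $j$, each $\beta(n,j)$ is bounded uniformly in $N$ and $\ep$. The lemma
is the case $n=1$.
\end{proof}

The next proposition is the main result of this section.

\begin{prop}\label{reg}
Let $f\in C_c^\infty(\R)$, $f_N(x)=f(x/N)$ and $u=Vf_N$. Then for all $(x,H)$,
$$
|u(x,H)|+N|\nabla u(x,H)|+N^2|\Delta u(x,H)|\le C ,
$$
where $\nabla$ and $\Delta$ act on $x$, with $H$ fixed.
\end{prop}

\begin{proof}
The bound on $u$ follows from \eqref{Zstar}. We have $\kappa f_N=g\omega$ with
$\omega=\theta(p-\mu)f_N-s\gamma gf_N$, and $\sum_b|\omega(b)|\le C$ by \eqref{l1} and
\eqref{gamma}. So \eqref{dyn} becomes
$$
u(a,H)=gf_N(a)-\sum_b\omega(b)\,O(a,b)\one(H).
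$$
Lemma \ref{minors} gives $|Du|\le C$, whence $|\Delta u|\le CN^{-2}$. Finally
$|u(x+k,H)-u(x,H)-k\nabla u(x,H)|\le Ck^2N^{-2}$, and the choice $k=\lceil N\rceil$ gives
the bound on $\nabla u$.
\end{proof}

\section{An invariance principle}

We can now state and prove our main result.

\begin{theo}\label{main}
Assume \eqref{H1} and \eqref{H2}. Under $\pp$, as $n\to\infty$,
$$
\frac1{\si\sqrt n}\big(S_{\lfloor nt\rfloor},R_{\lfloor nt\rfloor}\big)_{t\ge0}
\longrightarrow(X_t,A_t)_{t\ge0}
$$
in law, for the Skorokhod topology $J_1$. The law of $(X,A)$ depends only on $c$.
Moreover
\newline{\bf (a)} $(X,A)$ is self-similar with index $1/2$, and $A$ is continuous.
\newline{\bf (b)} Almost surely $A_t>0$ for all $t>0$, and $\E[e^{\eta A_1}]<\infty$ for
some $\eta>0$.
\newline{\bf (c)} As $r\to\infty$, both $r\,\pp\{X_1>r\}$ and $r\,\pp\{X_1<-r\}$ converge
to $c\,\E[A_1]$.
\end{theo}

The law of the limit is characterized by \eqref{Udef} and \eqref{fdd} below.

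\subsection{Limit of the truncated walk}

Let $\kD$ be the set of measurable functions $\rho:\R\to[0,1]$, up to null sets, with the
weak-$*$ topology of $L^\infty(\R)$. It is compact. Its topology is given by the distance
$\sum_k2^{-k}|\int_{I_k}(\rho-\rho')|$, where $(I_k)_{k\ge1}$ lists the dyadic intervals
of length at most $1$. This distance is at most $\|\rho-\rho'\|_{L^1}$. Let
$\kE=\R\times\kD$, and define $\iota_N:\Z\times\kH\to\kE$ by
$$
\iota_N(x,H)=(x/N,\rho),\qquad\text{with }\rho(y)=1_{\{\lfloor Ny\rfloor\notin H\}}.
$$
Every point of $\kE$ is a limit of points $\iota_N(x_N,H^N)$ as $N\to\infty$.

For $\ep>0$ we define a process $\zeta^\ep$ on $\kE$ as follows. Let $B^k$, $e_k$, $J_k$,
$k\ge1$, be independent, where $B^k$ is a standard Brownian motion, $e_k$ is exponential
with rate $2c/\ep$, and $J_k$ has density $\ep/(2z^2)$ on $\{|z|>\ep\}$. Start from
$(x,\rho)$. At time $t$ the position is $x+B^1_t$, and $\rho$ has been replaced by $1$ on
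the interval $x+B^1([0,t])$. This goes on until
$$
a(t)=\int_{x+B^1([0,t])}(1-\rho(y))\,dy
$$
reaches $e_1$. At that time, if it is finite, the position jumps by $J_1$. We then start
again from the new state with $(B^2,e_2,J_2)$, and so on. The $k$-th stage lasts at least
the time needed by $B^k$ to span an interval of length $e_k$, so the jump times do not
accumulate.

Let $\vartheta=(1+\si^2\lambda N^{-2})^{-1}$, and let $\tau$ be independent of the walk and
equal to $n\ge0$ with probability $(1-\vartheta)\vartheta^n$. Both $\si^2\tau/N^2$ and
$\wt\tau/N^2$ converge in law to an exponential variable with rate $\lambda$. For bounded
measurable $F$ on $\kE$, set
\begin{gather*}
U^N_\lambda F(x,H)=\E_{x,H}\big[F(\iota_N(S_\tau,H_\tau))\big],\qquad
U^{N,\ep}_\lambda F(x,H)=\wt\E_{x,H}\big[F(\iota_N(S_{\wt\tau},H_{\wt\tau}))\big],\\
U^\ep_\lambda F(\zeta)=\int_0^\infty\lambda e^{-\lambda t}\,
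\E\big[F(\zeta^\ep_t)\mid\zeta^\ep_0=\zeta\big]\,dt .
\end{gather*}

\begin{lem}\label{trunc}
Fix $\ep\in(0,1]$. If $\iota_N(x_N,H^N)\to\zeta$ and $F$ is bounded and continuous, then
$U^{N,\ep}_\lambda F(x_N,H^N)\to U^\ep_\lambda F(\zeta)$.
\end{lem}

\begin{proof}
When it leaves a fresh point, the truncated walk makes a long jump with probability
$\sum_{|z|>\ep N}c/z^2\sim2c/(\ep N)$. All its other steps are simple random walk steps.
So it can be built in stages like $\zeta^\ep$. Each stage uses a simple random walk, a
geometric variable (the number of fresh points visited up to the next long jump) and a
long jump, all independent. After rescaling, these triples converge in law to the
$(B^k,e_k,J_k)$. By Skorokhod's representation theorem we may assume that they converge
almost surely, and that $\wt\tau/N^2$ does too.

Write $\zeta=(x,\rho)$. In the first stage, the number of fresh points met by the simple
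random walk up to time $N^2t$, divided by $N$, converges to $a(t)$. Indeed the endpoints
of the interval spanned by the rescaled walk converge, and the initial densities converge
weakly. The function $a$ is continuous, nondecreasing and independent of $e_1$. So almost
surely $e_1$ is neither $a(\infty)$ nor a value which $a$ takes on a nontrivial interval.
It follows that the rescaled time of the first long jump converges in $(0,\infty]$ to the
first jump time of $\zeta^\ep$. When the latter is finite, the state just after the jump
converges in $\kE$, and we can repeat the argument for the next stage.

By induction, $\iota_N(S_n,H_n)\to\zeta^\ep_t$ whenever $n/N^2\to t$ and $t$ is not a jump
time of $\zeta^\ep$. This applies almost surely to $n=\wt\tau$.
\end{proof}

\subsection{Comparison of the two walks}

We now evaluate the function $u$ of Proposition \ref{reg} along the original walk.

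\begin{lem}\label{lind}
In the setting of Proposition \ref{reg}, for all $\ep\le\ep_0$,
$$
\limsup_{N\to\infty}\ \sup_{x,H}\ \big|u(x,H)-\E_{x,H}[Z_\tau f_N(S_\tau)]\big|\le C\ep .
$$
\end{lem}

\begin{proof}
Set $\err(x,H)=u(x,H)-(1-\vartheta)f_N(x)-\vartheta\,\E_{x,H}[Z_1u(S_1,H_1)]$. A
telescopic sum, as in the proof of Lemma \ref{dynkin}, gives
\begin{equation}\label{tele}
u(x,H)-\E_{x,H}[Z_\tau f_N(S_\tau)]
=\sum_{n\ge0}\vartheta^n\,\E_{x,H}\big[Z_n\err(S_n,H_n)\big].
\end{equation}

Assume first that $x\notin H$, and drop $H$ from the notation. The Markov property of the
truncated walk gives $u=(1-\theta)f_N+\theta pu$ outside $H$, that is
\begin{equation}\label{old}
\Delta u(y)=2\lambda N^{-2}(u-f_N)(y)\qquad\text{for all }y\notin H .
\end{equation}
For any function $G$ on $\Z$ we have the discrete Taylor formula
$$
G(m)-G(0)-m\,\frac{G(1)-G(-1)}2=\frac12\sum_z\big(|m-z|-|z|+m\sgn z\big)\Delta G(z),
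$$
whose coefficients are nonnegative and add up to $m^2/2$. Averaging it over $m$ with law
$P_1$, we get $(P_1-I)u(x)=\sum_z\alpha(z)\Delta u(x+z)$, where $\alpha\ge0$ depends only
on $P_1$ and $\sum_z\alpha(z)=\si^2/2$. Since
$1-\vartheta=\vartheta\si^2\lambda N^{-2}$,
$$
\err(x,H)=\vartheta\sum_z\alpha(z)\big[2\lambda N^{-2}(u-f_N)(x)-\Delta u(x+z)\big].
$$
By Proposition \ref{reg} the bracket is always $O(N^{-2})$. If $x+z\notin H$, it is
$O(|z|N^{-3})$, by \eqref{old} and the bound on $\nabla u$. Hence for any $r\ge1$,
\begin{equation}\label{errold}
|\err(x,H)|\le CN^{-2}\Big(\frac rN+\sum_{|z|>r}\alpha(z)+1_{\{\dist(x,H)\le r\}}\Big).
\end{equation}

Assume next that $x\in H$. Set
$$
\varphi(z)=\big(1+sw(x/N,(x+z)/N)\big)\,u(x+z,H\setminus\{x\}).
$$
Then $|\varphi|+N|\nabla\varphi|+N^2|\Delta\varphi|\le C$. The Markov property gives
$u(x,H)=(1-\theta)f_N(x)+\theta\sum_z\mu(z)\varphi(z)$, so that
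$$
\err(x,H)=\sum_z\big(\mu(z)-P_2(z)\big)\big(\varphi(z)-\varphi(0)\big)+O(N^{-2}).
$$
For $|z|\le\ep N$ write $\varphi(z)-\varphi(0)=z\nabla\varphi(0)+O(z^2N^{-2})$. By
\eqref{H2} and the definition of $\mu$, these values of $z$ contribute at most
$(C\ep+o(1))/N$. For the other values, note that the finite measures
$N\sum_{|z|>\ep N}P_2(z)\delta_{z/N}$ and $N\sum_{|z|>\ep N}\mu(z)\delta_{z/N}$ both
converge weakly to $cz^{-2}1_{\{|z|>\ep\}}dz$. Weak convergence is uniform over test
functions with given bounds on their supremum and on their Lipschitz constant. Applying
this to the linear interpolation of $\varphi(N\cdot)$, we see that these values
contribute $o(1/N)$. Thus for fixed $\ep$, uniformly in $H$ and $x\in H$,
\begin{equation}\label{errfresh}
|\err(x,H)|\le(C\ep+o(1))/N .
\end{equation}

It remains to sum the errors. By Lemma \ref{range}, the variable
$\sum_n\vartheta^n1_{\{S_n\in H_n\}}=(1-\vartheta)\sum_n\vartheta^nR_{n+1}$ has $L^2$ norm
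at most $CN$. The variable $\sum_n\vartheta^n1_{\{\dist(S_n,H_n)\le r\}}$ is at most
$CN^2$, and its mean is at most $C_rN$ by Lemma \ref{near}. So its $L^2$ norm is at most
$C_rN^{3/2}$. By \eqref{errold}, \eqref{errfresh}, \eqref{Zstar} and the Cauchy--Schwarz
inequality, the norm of \eqref{tele} is at most
$$
C\ep+o(1)+C\frac rN+C\sum_{|z|>r}\alpha(z)+C_rN^{-1/2}.
$$
We let $N\to\infty$, and then $r\to\infty$.
\end{proof}

In the next lemma we recover the visited set from the jumps, by a law of large numbers.

\begin{lem}\label{compare}
For every continuous function $F$ on $\kE$ which vanishes at infinity,
$$
\lim_{\ep\to0}\ \limsup_{N\to\infty}\ \sup_{x,H}\
\big|U^N_\lambda F(x,H)-U^{N,\ep}_\lambda F(x,H)\big|=0 .
$$
\end{lem}

\begin{proof}
By the Stone--Weierstrass theorem and polarization, it is enough to consider
$F(x,\rho)=f(x)(\int\phi\rho)^d$, with $f,\phi\in C_c^\infty(\R)$ and $d\ge0$. Between
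times $0$ and $n$, the integral $\int\phi\rho$ changes by $\Lambda_n+O(1/N)$, where
$$
\Lambda_n=\frac1N\sum_{i<n}1_{\{S_i\in H_i\}}\,\phi(S_i/N).
$$
The initial integral and $\sum_i|\Lambda_{i+1}-\Lambda_i|$ are bounded by constants. By the
binomial formula, it suffices to prove the statement with $U^N_\lambda F$ and
$U^{N,\ep}_\lambda F$ replaced by
\begin{equation}\label{moments}
\E_{x,H}\big[\Lambda_\tau^d\,f_N(S_\tau)\big]\qquad\text{and}\qquad
\wt\E_{x,H}\big[\Lambda_{\wt\tau}^d\,f_N(S_{\wt\tau})\big].
\end{equation}

Fix a smooth $\chi\ge0$, supported in $[1,2]$, with $\int\chi(z)cz^{-2}dz=1$. For
$\delta\in(0,1]$ take
$$
w(y,z)=\delta\,\phi(y)\,\chi((z-y)/\delta),\qquad\ep\le\ep_0=\delta .
$$
The following estimates hold for both walks, for $N$ large depending on $\delta$ and $\ep$,
with constants $C'$ which do not depend on $\delta$. We write $\E$ for either expectation.
We have $|W_i|\le C'\delta$, and
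$$
\E[W_i\mid\kF_i]=m_N(\Lambda_{i+1}-\Lambda_i),\qquad
\E[\,|W_i|\mid\kF_i]=m_N|\Lambda_{i+1}-\Lambda_i| .
$$
Here $m_N$ is $\delta N\sum_zP_2(z)\chi(z/\delta N)$, or the same expression with $\mu$,
and it tends to $1$. So $\E\sum_iW_i^2\le C'\delta$. Since $\sum_{i<n}W_i-m_N\Lambda_n$ is a
martingale,
$$
\E\Big[\Big(\sum_{i<n}W_i-\Lambda_n\Big)^2\Big]\le C'\delta\qquad\text{for all }n .
$$
Let $\Sigma=\sum_i|W_i|$. Attaching the first steps to the sites, as for \eqref{Zstar}, we
get $\E[e^{\Sigma}]\le\prod_y(1+C'|\phi(y/N)|/N)\le C'$.

Let $Z_n^{(d)}$ be the coefficient of $s^d$ in $Z_n$. Then $d!\,Z_n^{(d)}$ is the sum of the
products $W_{i_1}\cdots W_{i_d}$ over distinct indices smaller than $n$. It equals
$(\sum_{i<n}W_i)^d$ if $d\le1$, and otherwise it differs from it by at most
$\binom d2C'\delta\,\Sigma^{d-1}$. Together with the Cauchy--Schwarz inequality, these bounds
give
$$
\sup_n\ \E\big|d!\,Z_n^{(d)}-\Lambda_n^d\big|\le C'\sqrt\delta .
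$$
By Lemma \ref{lind}, the two quantities in \eqref{moments} therefore differ by at most
$C'\sqrt\delta+C_\delta\,\ep+o(1)$ as $N\to\infty$, uniformly in $(x,H)$. We let $\ep\to0$,
and then $\delta\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We start with the convergence at a geometric time. Suppose that
$\iota_N(x_N,H^N)\to\zeta$. By Lemmas \ref{trunc} and \ref{compare}, for every continuous $F$
vanishing at infinity the two limits
\begin{equation}\label{Udef}
U_\lambda F(\zeta):=\lim_{\ep\to0}U^\ep_\lambda F(\zeta)
=\lim_{N\to\infty}U^N_\lambda F(x_N,H^N)
\end{equation}
exist and coincide. The first one shows that $U_\lambda$ depends on $(P_1,P_2)$ only through
$c$. By Lemma \ref{range}, the laws of $\iota_N(S_\tau,H_\tau)$ under $\pp_{x_N,H^N}$ are
tight. So they converge weakly to a probability measure $U_\lambda(\zeta,\cdot)$.

Say that functions $G_N$ on $\Z\times\kH$ \emph{converge continuously} to a function $G$ on
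$\kE$ if they are uniformly bounded, and if $G_N(x_N,H^N)\to G(\zeta)$ whenever
$\iota_N(x_N,H^N)\to\zeta$ along a sequence $N\to\infty$. A diagonal argument shows that $G$
is then continuous. By Skorokhod's representation theorem and dominated convergence, the
functions $(x,H)\mapsto\E_{x,H}[G_N(S_\tau,H_\tau)]$ then converge continuously to
$U_\lambda G$.

We turn to the processes. Under $\pp$ set
$$
\zeta^N_t=(X^N_t,\rho^N_t)=\iota_N(S_m,H_m),\quad A^N_t=R_m/N,\quad
\text{where }m=\lfloor N^2t/\si^2\rfloor .
$$
By Aldous's criterion (\cite{K}, Theorems 16.10 and 16.11), a sequence of processes is tight
for $J_1$ if two conditions hold. On each bounded time interval the processes must stay in a
fixed compact set with probability close to one. Their increments over $[T_N,T_N+t_N]$ must
tend to $0$ in probability, for all bounded stopping times $T_N$ and all $t_N\to0$. For
$(\zeta^N,A^N)$ both conditions follow from Lemma \ref{range} and the strong Markov property,
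since $\|\rho^N_t-\rho^N_{t'}\|_{L^1}=|A^N_t-A^N_{t'}|$.

Let $(\zeta_t,A_t)=(X_t,\rho_t,A_t)$ be a limit along some sequence $N\to\infty$. We may assume
that the convergence is almost sure. The processes $\rho$ and $A$ are continuous, since the
jumps of $\rho^N$ and $A^N$ are at most $1/N$. For fixed $t$ the supports of the $\rho^N_t$
stay bounded and $A^N_t=\int\rho^N_t$, so $A_t=\int\rho_t$.

Let $F_1,\dots,F_k$ be bounded continuous functions on $\kE$, and let $\tau_1,\dots,\tau_k$ be
independent geometric times defined like $\tau$, with parameters $\lambda_1,\dots,\lambda_k$.
We apply the Markov property at the times $\tau_1+\dots+\tau_i$, and use $k$ times the
stability of continuous convergence. The limiting exponential times are almost surely
continuity points of $\zeta$, so we obtain
\begin{multline}\label{fdd}
\int_{(0,\infty)^k}\E\Big[\prod_{i=1}^kF_i(\zeta_{t_1+\dots+t_i})\Big]
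\prod_{i=1}^k\lambda_ie^{-\lambda_it_i}\,dt_i\\
=U_{\lambda_1}\big(F_1\,U_{\lambda_2}(F_2\cdots U_{\lambda_k}F_k)\big)(0,0).
\end{multline}
The expectation on the left is bounded and right-continuous in $(t_1,\dots,t_k)$, so it is
determined by its Laplace transform. Hence all subsequential limits have the same law, which
depends only on $c$. This proves the convergence as $N\to\infty$ through real values. Taking
$N=\si\sqrt n$ gives the convergence in the theorem, and comparing $N$ with a fixed multiple of
$N$ gives the self-similarity. This proves (a). By self-similarity $X$ has no fixed time of
discontinuity, so $(S_n,R_n)/(\si\sqrt n)$ converges in law to $(X_1,A_1)$.

We now prove (b). The exponential moment follows from Lemma \ref{range}. Take $\lambda=1$, and
for $L,\eta>0$ consider the open set
$$
\kO=\Big\{(x,\rho)\in\kE:\ |x|<L,\ \int_{-L-1}^{L+1}\rho<\eta\Big\}.
$$
Start the truncated walk from $(0,\Z)$. If $\iota_N(S_{\wt\tau},H_{\wt\tau})\in\kO$, then
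$S_{\wt\tau}$ is one of the first $\lfloor\eta N\rfloor+1$ distinct points of $(-LN,LN)$ visited
by the walk. For each $j$, the probability that it is the $j$-th of these points is at most
$C/N$. This follows from the second part of Lemma \ref{dynkin}, the strong Markov property at
the first visit to that point, and the lack of memory of $\wt\tau$. Letting $N\to\infty$ and
then $\ep\to0$, we get $U_1((0,0),\kO)\le C\eta$, with $C$ independent of $L$. Letting
$L\to\infty$ gives
$$
\int_0^\infty e^{-t}\,\pp\{A_t<\eta\}\,dt\le C\eta .
$$
So $\pp\{A_t=0\}=0$ for almost every $t$, and (b) follows because $A$ is nondecreasing.

Finally we prove (c). For $\xi\in\R$ and $N$ large,
$$
e^{i\xi S_m/N}\,\wh P_1(\xi/N)^{-(m-R_m)}\,\wh P_2(\xi/N)^{-R_m},\qquad m\ge0,
$$
is a martingale with mean $1$. Take $m=n$ and $N=\si\sqrt n$. If $|\xi|$ is small, these
variables are uniformly integrable in $n$, by Lemma \ref{range}. In the limit we get
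$\E[\exp(i\xi X_1+\xi^2/2+\pi c|\xi|A_1)]=1$. Therefore, as $\xi\to0$,
$$
1-\E\big[e^{i\xi X_1}\big]=\E\big[e^{i\xi X_1}\big(e^{\xi^2/2+\pi c|\xi|A_1}-1\big)\big]
=\pi c\,\E[A_1]\,|\xi|+o(\xi).
$$
The equivalence recalled after \eqref{H2} holds for all laws on $\R$, and it gives (c). \qed

\begin{expl}\em
The discrete Cauchy law has characteristic function
$$
1-\tfrac12\sqrt{(2-\cos\xi)^2-1}=1-|\xi|/2+o(\xi).
$$
So Theorem \ref{main} applies to the process of \cite{RS}, Theorem 3.1, with $\si=1$ and
$c=1/(2\pi)$. In particular $\max_{i\le n}|S_i|/\sqrt n$ converges in law to
$\sup_{t\le1}|X_t|$, and $\E[R_n]\sim\E[A_1]\sqrt n$.
\end{expl}

\noindent{\bf Remark:} We have no closed formula for the law of $X_1$, nor for $\E[A_1]$. Note
also that $P_2$ need not be symmetric, but that the symmetry of $\mu$ is essential in Lemma
\ref{dual}. For this reason the proof does not cover a nonzero value of the last limit in
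\eqref{H2}.

\section{A strong law of large numbers}

Our last result describes the almost sure growth of the walk.

\begin{theo}\label{slln}
Assume \eqref{H1} and \eqref{H2}, and let $\psi:[1,\infty)\to[1,\infty)$ be nondecreasing. Then
$\pp$-almost surely
$$
\limsup_{n\to\infty}\frac{|S_n|}{\sqrt n\,\psi(n)}=
\begin{cases}
0&\text{if }\sum_n1/(n\psi(n))<\infty,\\
\infty&\text{otherwise.}
\end{cases}
$$
In particular $S_n/n\to0$ almost surely.
\end{theo}

\begin{proof}
The series converges if and only if $\sum_j1/\psi(2^j)<\infty$. By Lemma \ref{range}, for every
$\eta>0$,
$$
\pp\Big\{\max_{n\le2^{j+1}}|S_n|\ge\eta\,2^{j/2}\psi(2^j)\Big\}\le\frac C{\eta\,\psi(2^j)} ,
$$
and the first case follows from the Borel--Cantelli lemma.

Assume now that the series diverges. Set $b_n=1/(\sqrt n\,\psi(n))$. Since
$\sum_{j:2^j\ge n}b_{2^j}\le4b_n$,
$$
\Gamma:=\sum_{n\ge1}(R_n-R_{n-1})\,b_n\ge\frac14\sum_{j\ge0}R_{2^j}\,b_{2^j}.
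$$
We claim that $\Gamma=\infty$ almost surely. If not, $\delta:=\pp\{\Gamma\le K\}>0$ for some
finite $K$. By Theorem \ref{main} (b), there is $\eta>0$ such that
$\pp\{R_n<\eta\sqrt n\}\le\delta/2$ for all $n\ge2^{j_0}$, with $j_0$ large enough. Then
$$
K\ge\E\big[\Gamma\,1_{\{\Gamma\le K\}}\big]\ge\frac{\eta\delta}8\sum_{j\ge j_0}\frac1{\psi(2^j)}
=\infty,
$$
which is absurd.

Fix $L>0$. By \eqref{H2}, for all large $n$,
$$
\pp\big\{|S_n-S_{n-1}|>2L/b_n\ \big|\ \kF_{n-1}\big\}\ge\frac c{2L}\,(R_n-R_{n-1})\,b_n .
$$
These conditional probabilities have an infinite sum almost surely. By L\'evy's conditional
form of the Borel--Cantelli lemma, $|S_n-S_{n-1}|>2L/b_n$ infinitely often. Since $b_n$ is
decreasing, at each such time $b_n|S_n|>L$ or $b_{n-1}|S_{n-1}|>L$. As $L$ is arbitrary, the
theorem is proved.
\end{proof}

\end{document}
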